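\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sh}{^{\sharp}}
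\newcommand{\bu}{\mathbin{\scriptstyle\bullet}}
\newcommand{\bs}{\backslash}
\newcommand{\tod}{\nrightarrow}

\title{Retrocells without companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retrocells are defined in an arbitrary double category. They agree with
Par\'e's wherever the relevant companions exist. They always form a virtual
double category, and form a double category when the codomain functor is
Conduch\'e. For every left closed double category, the internal hom is a functor
on twisted cospans, and retrocells are exactly the natural equivariant operations
on homs. A finite closed double category shows that the word ``virtual'' cannot
be removed, however retrocells are defined.
\end{abstract}

\tableofcontents

\section*{Introduction}

The internal hom $v\bs z$ of two vertical arrows of a closed double category is
contravariant in $v$ for globular cells, but not for general ones. In
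\cite{Par24} Par\'e found the right notion of morphism for this variable. In a
double category $\dA$ with companions, a cell with top $f$, bottom $g$ and sides
$v$, $w$ amounts to a globular cell $g_*\bu v\to w\bu f_*$, and a
\emph{retrocell} is a globular cell
\[
w\bu f_*\longrightarrow g_*\bu v .
\]
He proved that retrocells form a double category $\dA^{ret}$, that
$\dA^{ret\,ret}\cong\dA$, and that if $\dA$ is left closed then the internal hom
is a functor
\[
\bs\ \colon\TC(\dA)\longrightarrow\bA_1
\]
from his category of twisted cospans to the category of vertical arrows and cells.

Companions are needed even to state these results, and they are present in the
later work on the subject that we know of, such as \cite{Pat23,Fai26}. In the
closed case this is a stronger assumption than it appears to be. We will see
that a left closed double category with companions also has conjoints, so that
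it is an equipment, as in Shulman's earlier treatment \cite{Shu08}. Yet homs can
be functorial with no companions in sight. For a homomorphism $R\to S$ of
commutative rings, a linear map $N\to S\otimes_RM$ and a semilinear map $P\to Q$
induce $\Hom_R(M,P)\to\Hom_S(N,Q)$, and in the double category of commutative
rings and modules only the identities have companions.

We will define retrocells in every double category, and show that the internal
hom is a functor $\TC(\dA)\to\bA_1$ for \emph{every} left closed $\dA$. One new
feature appears: the bottom of a retrocell is a path of horizontal arrows, which
cannot always be replaced by its composite. We will also show that this is
unavoidable.

In Section 1 we give each horizontal arrow a formal companion, a functor between
categories of presheaves, and prove a Yoneda theorem identifying cells with
transformations of such functors. The construction rests on B\'enabou's
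description of a functor by profunctors between its fibres \cite{Ben00}. The
modules on which it takes place are strict versions of the twisted copresheaves
of Lambert, Myers and Patterson \cite{LMP26}.

Reversing these transformations gives the retrocells of Section 2. They form a
virtual double category, and are Par\'e's on every boundary which has companions.
They form a double category if the functor taking a cell to its bottom arrow is
Conduch\'e, which is so if $\dA$ has either companions or conjoints. Virtual
double categories enter Par\'e's Yoneda theory \cite{Par11} for a similar reason,
a lack of factorizations. Section 3 extends the calculus of mates.

Section 4 contains the main theorem, on the functoriality of homs. It comes with
a converse: every natural and equivariant operation on internal homs is induced
by a unique retrocell.

Section 5 shows that the restrictions which remain cannot simply be dropped. We
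construct a finite closed double category for which no double category with the
same arrows has just Par\'e's retrocells on the boundaries with companions, and
none which contains them acts on the homs. It follows that $(\ )^{ret}$ does not
extend to an arrow-preserving involution of all double categories. Finally,
Par\'e observed that his corollary on cells with four adjoint sides does not
mention companions, and that attempts to prove it without them run into the
pinwheel of \cite{DawPar93}. We show that it is true under the Conduch\'e
condition and false in general.

\section{Formal companions}

We follow the notation of \cite{Par24}. For a double category $\dA$, the
category of objects and horizontal arrows is $\bA_0$, that of vertical arrows
and cells is $\bA_1$, and $\partial_0,\partial_1\colon\bA_1\to\bA_0$ give the top
and bottom of a cell. Horizontal composition is juxtaposition, with identities
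$1$, and vertical composition is $\bu$, with identities $\id$. Both are written
in applicative order. The boundary
\[
\xymatrix{A\ar[r]^f\ar[d]_v|{\bullet}&B\ar[d]^w|{\bullet}\\ C\ar[r]_g&D}
\]
is denoted $(f;v,w;g)$. A \emph{companion} of $f\colon A\to B$ is a vertical
arrow $f_*\colon A\tod B$ with cells $\psi_f$ on $(1_A;\id_A,f_*;f)$ and $\chi_f$
on $(f;f_*,\id_B;1_B)$ such that $\chi_f\psi_f=\id_f$ and
$\chi_f\bu\psi_f=1_{f_*}$. A \emph{conjoint} is a companion in the vertical dual
$\dA^{co}$ (see \cite{GraPar04}).

We take $\dA$ to be small with respect to some universe, and strict. A weak
double category is equivalent to a strict one with the same $\bA_0$, whose
vertical arrows are strings of the original ones \cite{GraPar99}, and all of our
hypotheses are invariant under this replacement. Retrocells in the weak double
category are defined to be those in the strict one. Their vertical composition is
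transported along the canonical globular isomorphisms, which are invertible
retrocells by Theorem \ref{thm:agree}.

An arrow over a letter denotes a path of $n\geq0$ composable morphisms, such as
$\vec f=(f_1,\dots,f_n)$. The same letter without the arrow denotes the
composite, $f=f_n\cdots f_1$.

\begin{definition}
A \emph{module} is a category $\bM$ with a functor $p\colon\bM\to\bA_0$ and an
action functor
\[
\bA_1\times_{\bA_0}\bM\to\bM,\qquad(\alpha,\xi)\mapsto\alpha\bu\xi
\qquad(\partial_0\alpha=p\xi),
\]
such that $p(\alpha\bu\xi)=\partial_1\alpha$, $\id_{p\xi}\bu\xi=\xi$ and
$(\alpha'\bu\alpha)\bu\xi=\alpha'\bu(\alpha\bu\xi)$. A \emph{morphism} of modules
is a functor over $\bA_0$ which preserves the action.
\end{definition}

We write $\bM_A$ for the fibre over $A$ and $\bM_f(x,y)$ for the set of morphisms
$x\to y$ over $f$. We abbreviate $1_v\bu\xi$ to $v\bu\xi$ and $\alpha\bu1_x$ to
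$\alpha\bu x$.

The basic example is $\bA_1$, with $p=\partial_1$. Note that a morphism in one of
its fibres has an identity for its bottom, but its top is arbitrary. More
generally, a category $\bX$ over $\bA_0$ generates a free module
$F\bX=\bA_1\times_{\bA_0}\bX$, with projection and action coming from the first
factor. The \emph{test modules} are the $F^k(\bA_0\times\bY)$, for $k\geq1$ and
$\bY$ a small category. Thus $\bA_1\times\bY$ is a test module, and if $\bM$ is
one then so is $F\bM$. Let $\bT$ be the category of test modules and all module
morphisms between them.

For an object $A$, let $\bP(A)$ be the category of pairs $(\bM,Z)$, with $\bM$ a
test module and $Z$ a presheaf on $\bM_A$. A morphism
$(H,\varphi)\colon(\bM,Z)\to(\bN,Z')$ is a module morphism $H$ with a natural
family $\varphi\colon Z(x)\to Z'(Hx)$. This is a category over $\bT$. By a
\emph{transformation} between functors over $\bT$ we always mean a natural
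transformation over $\bT$. The restriction of an element $\zeta$ of a presheaf
along a morphism $\mu$ is written $\zeta\mu$.

\begin{definition}
For a vertical arrow $v\colon A\tod C$ and a horizontal arrow $f\colon A\to B$,
the functors $v\sh\colon\bP(C)\to\bP(A)$ and $f\sh\colon\bP(B)\to\bP(A)$ over
$\bT$ are given by
\[
(v\sh Z)(x)=Z(v\bu x),\qquad
(f\sh Z)(x)=\int^{y\in\bM_B}\bM_f(x,y)\times Z(y).
\]
We call $f\sh$ the \emph{formal companion} of $f$.
\end{definition}

An element of $(f\sh Z)(x)$ is a class $[\xi,\zeta]$, where
$[\mu\xi,\zeta]=[\xi,\zeta\mu]$ for $\mu$ in $\bM_B$, and $(H,\varphi)$ sends it
to $[H\xi,\varphi\zeta]$. We have $(v'\bu v)\sh=v\sh{v'}\sh$, and we identify
$1_A\sh$ with the identity functor by $[\xi,\zeta]\mapsto\zeta\xi$.

For a path $\vec f$ put $\vec f\,\sh=f_1\sh\cdots f_n\sh$. The elements of
$(\vec f\,\sh Z)(x)$ are classes $[\vec\xi,\zeta]$, with $\vec\xi$ a path over
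$\vec f$ starting at $x$. Composition in the modules gives transformations
\[
\kappa\colon\vec f\,\sh\to f\sh,\qquad[\vec\xi,\zeta]\mapsto[\xi,\zeta],
\]
which are associative and unital.

A cell $\alpha$ on $(f;v,w;g)$ gives a transformation
\[
\alpha\sh\colon f\sh w\sh\to v\sh g\sh,\qquad[\xi,\zeta]\mapsto[\alpha\bu\xi,\zeta].
\]
Identity cells of both kinds give identities. For $\alpha'$ on $(g;v',w';h)$ and
$\beta$ on $(f';w,u;g')$, the associativity and the functoriality of the action
give respectively
\begin{equation}\label{eq:paste}
(\alpha'\bu\alpha)\sh=v\sh{\alpha'}\sh\circ\alpha\sh{w'}\sh,\qquad
(\beta\alpha)\sh\circ\kappa u\sh
=v\sh\kappa\circ\alpha\sh{g'}\sh\circ f\sh\beta\sh .
\end{equation}

\begin{theorem}\label{thm:yoneda}
Let $(f;v,w;g)$ be a boundary and $\vec f$ any path with composite $f$. Then
$\alpha\mapsto\alpha\sh\circ\kappa w\sh$ is a bijection from cells on $(f;v,w;g)$
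to transformations $\vec f\,\sh w\sh\to v\sh g\sh$. In particular, globular cells
$v\to w$ correspond to transformations $w\sh\to v\sh$.
\end{theorem}

\begin{proof}
Let $\Theta$ be such a transformation, and $\vec\xi$ a path from $x$ to $y$ over
$\vec f$ in a test module $\bM$. For $Z=\bM_D(-,w\bu y)$ we have
$(v\sh g\sh Z)(x)\cong\bM_g(v\bu x,w\bu y)$. So $\Theta[\vec\xi,1]$ is a morphism
$\theta(\vec\xi)\colon v\bu x\to w\bu y$ over $g$. Naturality of $\Theta$ gives
\[
\Theta[\vec\xi,\zeta]=[\theta(\vec\xi),\zeta]\qquad\text{and}\qquad
H\theta(\vec\xi)=\theta(H\vec\xi)
\]
for all elements $\zeta$ of all presheaves, and all $H$ in $\bT$.

Let $\alpha=\theta(\id_{f_1},\dots,\id_{f_n})$, computed in $\bA_1$. It is a cell
from $v$ to $w$ with bottom $g$. Regard $\vec\xi$ as a functor on the ordinal
$[n]=\{0<\dots<n\}$ and consider the morphisms of test modules
\[
\bA_1\xleftarrow{\ \text{projection}\ }\bA_1\times[n]
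\xrightarrow{\ 1\times\vec\xi\ }\bA_1\times\bM
\xleftarrow{\ \text{inclusion}\ }F\bM\xrightarrow{\ \text{action}\ }\bM .
\]
They relate the five paths whose $i$-th terms are
\[
\id_{f_i},\qquad(\id_{f_i},\,i-1\to i),\qquad(\id_{f_i},\xi_i),\qquad
(\id_{f_i},\xi_i),\qquad\xi_i .
\]
There is only one morphism $0\to n$ in $[n]$, so from left to right the values of
$\theta$ on these paths are
\[
\alpha,\qquad(\alpha,\,0\to n),\qquad(\alpha,\xi),\qquad(\alpha,\xi),\qquad
\alpha\bu\xi .
\]
There is at least one $\vec\xi$, namely the path which defines $\alpha$, and
$(\alpha,\xi)$ lies in $F\bM$. So the top of $\alpha$ is $f$. The last value shows
that $\Theta=\alpha\sh\circ\kappa w\sh$. If we start from a cell $\alpha$, this
construction returns $\alpha\bu\id_f=\alpha$.
\end{proof}

\begin{proposition}\label{prop:comp}
If $f$ has a companion, then $\psi_f\sh\colon(f_*)\sh\to f\sh$ is an isomorphism
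with inverse $\chi_f\sh$. If $f$ and $h$ are composable and have companions, these
isomorphisms take $\kappa\colon f\sh h\sh\to(hf)\sh$ to $c\sh$, where
$c\colon(hf)_*\to h_*\bu f_*$ is the canonical isomorphism.
\end{proposition}

\begin{proof}
The first statement is \eqref{eq:paste} applied to the two companion equations.
For the second, $h_*\bu f_*$ is a companion of $hf$ with binding cell
$\psi'=(\psi_h\bu f_*)\psi_f$, and $c=\chi_{hf}\bu\psi'$ satisfies
$c\psi_{hf}=\psi'$. So both $\kappa\circ(\psi_f\sh\psi_h\sh)$ and
$\psi_{hf}\sh\circ c\sh$ send $\zeta\in Z(h_*\bu f_*\bu x)$ to
$[\psi'\bu x,\zeta]$.
\end{proof}

Formal companions do not compose in general. Recall that a functor
$\bM\to\bA_0$ is \emph{Conduch\'e} if, for all $f\colon A\to B$ and
$h\colon B\to C$, composition
\begin{equation}\label{eq:cond}
\int^{y\in\bM_B}\bM_f(x,y)\times\bM_h(y,z)\longrightarrow\bM_{hf}(x,z)
\end{equation}
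is bijective. These are the exponentiable functors. They include all fibrations
and opfibrations, and are closed under composition and pullback
\cite{Gir64,Con72}.

\begin{definition}
$\dA$ is \emph{Conduch\'e} if $\partial_1\colon\bA_1\to\bA_0$ is.
\end{definition}

\begin{proposition}\label{prop:cond}
All the transformations $\kappa$ are invertible if and only if $\dA$ is
Conduch\'e. This is the case if $\dA$ has companions, and also if it has conjoints.
\end{proposition}

\begin{proof}
The component of $\kappa\colon f\sh h\sh\to(hf)\sh$ at the presheaf represented by
$z$ is \eqref{eq:cond}, and its other components are colimits of these. So the
$\kappa$ are invertible if and only if all test modules are Conduch\'e over
$\bA_0$. One of them is $\bA_1$. Conversely, $\bA_0\times\bY\to\bA_0$ is
Conduch\'e, and $F\bX\to\bA_0$ is a pullback of $\bX\to\bA_0$ followed by
$\partial_1$. So if $\partial_1$ is Conduch\'e, all test modules are.

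If $\dA$ has companions, $\psi_f\bu x\colon x\to f_*\bu x$ is opcartesian for
$\partial_1$. Indeed, the unique factorization of a cell $\xi$ with bottom $hf$
through it is $(\id_h\chi_f)\bu\xi$. So $\partial_1$ is an opfibration. Reversing
the horizontal direction, it is a fibration if $\dA$ has conjoints.
\end{proof}

\section{Retrocells}

By Theorem \ref{thm:yoneda}, a cell is a transformation
$f\sh w\sh\to v\sh g\sh$. This can be reversed in any double category.

\begin{definition}
Let $f\colon A\to B$, $v\colon A\tod C$ and $w\colon B\tod D$, and let $\vec g$ be
a path of horizontal arrows from $C$ to $D$. A \emph{retrocell} on
$(f;v,w;\vec g)$,
\[
\xymatrix@C=2.2em{
A\ar[rrr]^f\ar[d]_v|{\bullet}\ar@{}[drrr]|{\textstyle\overset{\rho}{\Longleftarrow}}
&&&B\ar[d]^w|{\bullet}\\
C\ar[r]_{g_1}&C_1\ar[r]&\cdots\ar[r]_{g_n}&D,}
\]
is a transformation $\rho\colon v\sh\vec g\,\sh\to f\sh w\sh$. It is \emph{unary}
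if $n=1$.
\end{definition}

Evaluated on representables, $\rho$ is a lifting operation. To each path from
$v\bu x$ to $z$ over $\vec g$ it assigns a morphism $x\to y$ over $f$ together
with a comparison $w\bu y\to z$ in the fibre, determined up to a zigzag in $y$.

Suppose that below $\rho$ we have a row of retrocells $\sigma_i$ on
$(g_i;u_{i-1},u_i;\vec h_i)$, for $1\leq i\leq n$. If $n=0$, the row is just a
vertical arrow $u_0$. Applying $\sigma_1,\dots,\sigma_n$ in turn, and then $\rho$,
gives
\[
v\sh u_0\sh\,\vec h_1\sh\cdots\vec h_n\sh\longrightarrow
v\sh g_1\sh\cdots g_n\sh u_n\sh\longrightarrow f\sh w\sh u_n\sh .
\]
This is a retrocell $(\sigma_1,\dots,\sigma_n)\bu\rho$ on
$(f;u_0\bu v,u_n\bu w;(\vec h_1,\dots,\vec h_n))$. The identity of $f\sh$ is a
retrocell $\id_f$.

These are the data of a virtual double category \cite{CruShu10}, that is, of a
structure whose cells have a path on one side and a single arrow on the opposite
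side, with an associative and unital substitution. Here the paths are horizontal
and lie at the bottom.

\begin{theorem}\label{thm:virtual}
For every double category $\dA$, the objects and arrows of $\dA$ and the
retrocells form a virtual double category $\dA^{ret}$.
\end{theorem}

\begin{proof}
The unit laws hold because $\id_f$ is an identity transformation. Given three
layers of retrocells, the two ways of substituting are two ways of composing the
same pasting diagram in the $2$-category of categories over $\bT$. They are equal
by the interchange law there.
\end{proof}

Each $\kappa\colon\vec g\,\sh\to g\sh$ is itself a retrocell, on
$(g;\id,\id;\vec g)$. Substituting such retrocells in $\rho$ replaces each arrow
in its bottom by a path with that composite. We call the result a
\emph{refinement} of $\rho$. A refinement of a refinement is again one.

For $\rho$ on $(f;v,w;\vec g)$ and $\sigma$ on $(h;w,u;\vec k)$, the
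\emph{concatenation} $\sigma*\rho=(\rho,\sigma)\bu\kappa$ is the retrocell
\[
v\sh\vec g\,\sh\vec k\,\sh\xrightarrow{\ \rho\ }f\sh w\sh\vec k\,\sh
\xrightarrow{\ \sigma\ }f\sh h\sh u\sh\xrightarrow{\ \kappa\ }(hf)\sh u\sh
\]
on $(hf;v,u;(\vec g,\vec k))$. It is associative because $\kappa$ is, and it
commutes with refinement by the interchange law. Its units are the identities of
the $v\sh$, seen as retrocells with empty bottom.

\begin{definition}
$\dA^{ret}$ is \emph{representable} if every retrocell is a refinement of exactly
one unary retrocell.
\end{definition}

\begin{theorem}\label{thm:double}
If $\dA^{ret}$ is representable, the unary retrocells form a double category with
the same objects, and the same categories of horizontal and vertical arrows, as
$\dA$. This is the case whenever $\dA$ is Conduch\'e.
\end{theorem}

\begin{proof}
Vertical composition is substitution. Let $\sigma\rho$ be the unary retrocell
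which refines to $\sigma*\rho$, and let $1_v$ be the identity of $v\sh$. An
equation between unary retrocells can be checked after refinement. Both
$\tau(\sigma\rho)$ and $(\tau\sigma)\rho$ refine to $\tau*\sigma*\rho$. The
retrocells $1_w*\rho$ and $\rho*1_v$ are refinements of $\rho$, and
$\id_h*\id_f=\kappa$ is one of $\id_{hf}$. Clearly $1_{v'}\bu1_v=1_{v'\bu v}$.
For $\rho'$ below $\rho$ and $\sigma'$ below $\sigma$, Theorem \ref{thm:virtual}
gives
\[
(\sigma'\bu\sigma)*(\rho'\bu\rho)=(\rho',\sigma')\bu(\sigma*\rho)
=(\rho',\sigma')\bu\kappa\bu(\sigma\rho)=\kappa\bu(\sigma'\rho')\bu(\sigma\rho),
\]
which is the interchange law. If $\dA$ is Conduch\'e, refinement is composition
with an isomorphism, by Proposition \ref{prop:cond}.
\end{proof}

In the representable case we denote this double category by $\dA^{ret}$ too.

\begin{theorem}\label{thm:agree}
Let $\dA$ be any double category. If $f,g_1,\dots,g_n$ have companions, then
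retrocells on $(f;v,w;\vec g)$ are in bijection with globular cells
$w\bu f_*\to g_*\bu v$. Under these bijections refinement is the identity, and
substitution of unary retrocells and concatenation are the vertical and
horizontal compositions of \cite[\S2]{Par24}. In particular, if $\dA$ has
companions then $\dA^{ret}$ is Par\'e's double category.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:comp}, $\kappa\colon\vec g\,\sh\to g\sh$ is invertible,
and a retrocell amounts to a transformation $(g_*\bu v)\sh\to(w\bu f_*)\sh$. By
Theorem \ref{thm:yoneda} this is $\beta\sh$ for a unique
$\beta\colon w\bu f_*\to g_*\bu v$, which does not change under refinement. By
\eqref{eq:paste}, $(\ )\sh$ preserves both compositions of globular cells,
reversing their order. Hence substitution corresponds to
\[
w'\bu w\bu f_*\to w'\bu g_*\bu v\to h_*\bu v'\bu v,
\]
and, by the second part of Proposition \ref{prop:comp}, concatenation corresponds
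to
\[
u\bu(hf)_*\cong u\bu h_*\bu f_*\to k_*\bu w\bu f_*\to k_*\bu g_*\bu v
\cong(kg)_*\bu v .
\]
These are Par\'e's definitions.
\end{proof}

\section{Adjoints and mates}

Adjunctions between vertical arrows, or between horizontal arrows, are understood
in the vertical, or horizontal, $2$-category of $\dA$. The following theorem is
proved in \cite[\S3]{Par24} for double categories with companions. We use the
ordinary calculus of mates \cite{KelStr74} for functors over $\bT$.

\begin{theorem}\label{thm:mates}
(1) In any double category, adjunctions $v\dashv v'$ and $w\dashv w'$ give a
bijection between retrocells on $(f;v,w;\vec g)$ and cells on $(g;v',w';f)$,
which is invariant under refinement.

\noindent(2) In a Conduch\'e double category, adjunctions $h\dashv f$ and
$k\dashv g$ give a bijection between cells on $(f;v,w;g)$ and retrocells on
$(h;w,v;k)$.
\end{theorem}

\begin{proof}
(1) As $(\ )\sh$ reverses both vertical arrows and globular cells, we have
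$v\sh\dashv{v'}\sh$ and $w\sh\dashv{w'}\sh$. Taking mates gives a bijection
\[
\frac{v\sh\vec g\,\sh\to f\sh w\sh}{\vec g\,\sh{w'}\sh\to{v'}\sh f\sh}
\]
which commutes with precomposition by the $\kappa$. Now apply Theorem
\ref{thm:yoneda}.

(2) The counit of $h\dashv f$ is a cell on $(hf;\id,\id;1)$ and the unit is a cell
on $(1;\id,\id;fh)$. As $\kappa$ is invertible, they give transformations
$f\sh h\sh\to1$ and $1\to h\sh f\sh$, which satisfy the triangle identities by
\eqref{eq:paste}. So $f\sh\dashv h\sh$, and likewise $g\sh\dashv k\sh$. Cells are
transformations $f\sh w\sh\to v\sh g\sh$, and their mates are the transformations
$w\sh k\sh\to h\sh v\sh$.
\end{proof}

\begin{corollary}\label{cor:four}
In a Conduch\'e double category, adjunctions $h\dashv f$, $k\dashv g$,
$v\dashv v'$ and $w\dashv w'$ give a bijection between cells on $(f;v,w;g)$ and
cells on $(k;w',v';h)$.
\end{corollary}

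\begin{proof}
Both correspond to retrocells on $(h;w,v;k)$.
\end{proof}

\begin{corollary}\label{cor:adj}
If every vertical arrow of $\dA$ has a right adjoint, then $\dA^{ret}$ is
representable. If every vertical arrow also has a left adjoint, then
$\dA\cong\dA^{ret\,ret}$.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:mates}(1). By Theorem
\ref{thm:agree} the globular cells of $\dA^{ret}$ are those of $\dA$ reversed, so
an adjunction $v^l\dashv v$ in $\dA$ is an adjunction $v\dashv v^l$ in
$\dA^{ret}$. Thus $\dA^{ret\,ret}$ is representable. Theorem \ref{thm:mates}(1)
takes the cells of $\dA$ on $(f;v,w;g)$ bijectively to those of $\dA^{ret}$ on
$(g;v^l,w^l;f)$, and these to the cells of $\dA^{ret\,ret}$ on $(f;v,w;g)$.

Mates respect pasting. So by \eqref{eq:paste} the composite bijection preserves
horizontal composition, and it preserves vertical composition and identities if
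composite and identity adjunctions are used. On globular cells it takes a mate in
the vertical $2$-category and then takes it back, so it is the identity, whatever
adjunctions are chosen. Applied to $1_v$, with different adjunctions on its two
sides, this shows that the bijection is independent of the choices.
\end{proof}

\section{Closed double categories}

The following is Par\'e's notion of strong left homs \cite[\S7]{Par24}, expressed
in terms of the fibres of $\partial_1$.

\begin{definition}
$\dA$ is \emph{left closed} if, for every $v\colon A\tod C$, the functor
$v\bu(\ )\colon(\bA_1)_A\to(\bA_1)_C$ has a right adjoint $v\bs(\ )$ whose counit
$\ev\colon v\bu(v\bs z)\to z$ is globular. It is \emph{right closed} if
$\dA^{co}$ is left closed, and \emph{closed} if it is both.
\end{definition}

The transpose of $e\colon v\bu x\to z$ is written $\bar e\colon x\to v\bs z$. It
has the same top as $e$.

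\begin{proposition}
In a left closed double category, a horizontal arrow which has a companion also
has a conjoint.
\end{proposition}

\begin{proof}
For $f\colon A\to B$ let $f^*=f_*\bs\id_B$. Let $\alpha$, on $(f;\id_A,f^*;1_A)$,
be the transpose of $\chi_f$, and let $\beta=\ev\,(\psi_f\bu f^*)$, on
$(1_B;f^*,\id_B;f)$. By interchange,
\[
\beta\alpha=\ev\,(f_*\bu\alpha)\,\psi_f=\chi_f\psi_f=\id_f,\qquad
\ev\,(f_*\bu\alpha\bu\beta)=\chi_f\bu\beta=\ev\,(\chi_f\bu\psi_f\bu f^*)=\ev .
\]
The second equation says that $\alpha\bu\beta=1_{f^*}$.
\end{proof}

So the left closed double categories with companions are all equipments. For the
rest of the section, $\dA$ is an arbitrary left closed double category. Let
$\lambda\colon(v\bs z)\bu u\to v\bs(z\bu u)$ be the transpose of $\ev\bu u$.

\begin{definition}
An \emph{operation on homs} of type $(f;v,w;\vec g)$ assigns, to each path of
cells $\vec\gamma\colon z_0\to\dots\to z_n$ with bottoms $\vec g$, a cell
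\[
\Phi(\vec\gamma)\colon v\bs z_0\to w\bs z_n
\]
with bottom $f$ and the same top as $\gamma$. It must be natural and equivariant:
\begin{itemize}
\item[(N)] if $\mu_i\colon z_i\to z_i'$ are cells with identity bottoms and
$\gamma_i'\mu_{i-1}=\mu_i\gamma_i$ for all $i$, then
\[
\Phi(\vec\gamma\,')\,(v\bs\mu_0)=(w\bs\mu_n)\,\Phi(\vec\gamma);
\]
\item[(E)] if $\vec\delta$ is a path of cells whose bottoms are the tops of
$\vec\gamma$, then
\[
\Phi(\gamma_1\bu\delta_1,\dots,\gamma_n\bu\delta_n)\,\lambda
=\lambda\,(\Phi(\vec\gamma)\bu\delta).
\]
\end{itemize}
\end{definition}

This refers only to the cells and homs of $\dA$. The next theorem therefore
describes the retrocells of $\dA$ without modules or presheaves. It also shows
that no larger supply of them could act faithfully on homs, subject to (N) and (E).

\begin{theorem}\label{thm:ops}
Retrocells on $(f;v,w;\vec g)$ are in bijection with operations on homs of that
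type.
\end{theorem}

\begin{proof}
Every test module has the form $F\bX$. On its fibres, $v\bu(\ )$ has the right
adjoint $v\bs(z,s)=(v\bs z,s)$, with counit $(\ev,1_s)$, which we again call $\ev$.
For a morphism $H$ of test modules, let $\lambda_H\colon H(v\bs z)\to v\bs Hz$ be
the transpose of $H(\ev)$. There are three steps.

\emph{One module.} Fix $\bM$. We claim that natural transformations
$\rho_\bM\colon v\sh\vec g\,\sh\to f\sh w\sh$, on presheaves on $\bM_D$, correspond
to families of morphisms $\Phi_\bM(\vec\gamma)\colon v\bs z_0\to w\bs z_n$ over $f$,
indexed by the paths in $\bM$ over $\vec g$ and satisfying (N) for morphisms
$\mu_i$ in the fibres. The correspondence is
\begin{equation}\label{eq:rho}
\rho_\bM\bigl([\vec\gamma,\zeta]\,e\bigr)
=\bigl[\Phi_\bM(\vec\gamma)\,\bar e,\ \zeta\,\ev\bigr]
\qquad\bigl(e\colon v\bu x\to z_0\text{ in }\bM_C,\ \ \zeta\in Z(z_n)\bigr).
\end{equation}

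Given $\rho_\bM$, take $Z=\bM_D(-,z_n)$, $\zeta=1$ and $e=\ev$. Then
$(f\sh w\sh Z)(x)\cong\bM_f(x,w\bs z_n)$, so \eqref{eq:rho} determines
$\Phi_\bM(\vec\gamma)$. The general case of \eqref{eq:rho} follows by naturality
in $x$ and $Z$. In the situation of (N), take $Z=\bM_D(-,z_n')$. Then
$[\vec\gamma\,',1]\,\mu_0\,\ev=[\vec\gamma,\mu_n]\,\ev$, and applying
\eqref{eq:rho} to the two sides gives (N).

Conversely, given $\Phi_\bM$, define $\rho_\bM$ by the case $z_0=v\bu x$, $e=1$ of
\eqref{eq:rho}. The relations in $(\vec g\,\sh Z)(v\bu x)$ are generated by the
equations $[\vec\gamma\,',\zeta]=[\vec\gamma,\zeta\mu_n]$, for $\mu_i$ as in (N)
with $\mu_0=1$. They are respected, by (N) and the equation
$\ev\,(w\bu(w\bs\mu_n))=\mu_n\,\ev$. The case of (N) in which $\mu_0=e$ and the
other $\mu_i$ are identities gives \eqref{eq:rho} in general, and with it
naturality in $x$. Naturality in $Z$ is clear.

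\emph{Change of module.} Let $(H,\varphi)\colon(\bM,Z)\to(\bN,Z')$. We have
$H(\ev)=\ev\,(w\bu\lambda_H)$ and $\overline{He}=\lambda_HH\bar e$. So by
\eqref{eq:rho} the two ways round the naturality square send
$[\vec\gamma,\zeta]\,e$ to
\[
\bigl[\lambda_H\,H\Phi_\bM(\vec\gamma)\,H\bar e,\ (\varphi\zeta)\,\ev\bigr]
\qquad\text{and}\qquad
\bigl[\Phi_\bN(H\vec\gamma)\,\lambda_H\,H\bar e,\ (\varphi\zeta)\,\ev\bigr].
\]
Hence the $\rho_\bM$ form a retrocell if and only if, for all $H$ and
$\vec\gamma$,
\begin{equation}\label{eq:H}
\lambda_H\,H\Phi_\bM(\vec\gamma)=\Phi_\bN(H\vec\gamma)\,\lambda_H .
\end{equation}
For the necessity, take $Z$ and $Z'$ to be represented by $z_n$ and $Hz_n$, with
$\varphi=H$, $\zeta=1$ and $e=\ev$.

\emph{Reduction to $\bA_1$.} Suppose that the $\Phi_\bM$ satisfy (N) and
\eqref{eq:H}, and let $\Phi=\Phi_{\bA_1}$. A path in $F\bX$ is a pair
$(\vec\gamma,\vec\xi)$. The morphisms
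\[
\bA_1\longleftarrow\bA_1\times[n]\xrightarrow{\ 1\times\vec\xi\ }\bA_1\times\bX
\longleftarrow F\bX
\]
all have $\lambda_H=1$. As in Theorem \ref{thm:yoneda}, \eqref{eq:H} then forces
\begin{equation}\label{eq:free}
\Phi_{F\bX}(\vec\gamma,\vec\xi)=(\Phi(\vec\gamma),\xi).
\end{equation}
Taking $\bX=\bA_1$ and $\xi_i=\id_{\partial_0\gamma_i}$ shows that
$\Phi(\vec\gamma)$ has the same top as $\gamma$. Equation \eqref{eq:H} for the
action $F\bA_1\to\bA_1$ is (E). So $\Phi$ is an operation on homs, and it
determines all the $\Phi_\bM$.

Conversely, given an operation $\Phi$, define $\Phi_{F\bX}$ by \eqref{eq:free}.
Then (N) holds in each of the two coordinates. For a module morphism
$H\colon F\bX\to F\bX'$, write $H(\id_{p\xi},\xi)=(K\xi,L\xi)$, where
$K\colon\bX\to\bA_1$ and $L\colon\bX\to\bX'$ are functors. As $H$ preserves the
action, $H(\gamma,\xi)=(\gamma\bu K\xi,L\xi)$, and so $\lambda_H=(\lambda,1)$. The
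first coordinate of \eqref{eq:H} is now (E) with $\delta_i=K\xi_i$, and the second
is $L\xi=L\xi$.
\end{proof}

We write $\rho\bs\vec\gamma$ for the value at $\vec\gamma$ of the operation
corresponding to $\rho$.

\begin{definition}
The category $\TC(\dA)$ of \emph{twisted cospans} has as objects the pairs
$(v,z)$ of vertical arrows with a common codomain. A morphism $(v,z)\to(w,z')$ is
a class of pairs $(\rho,\vec\gamma)$, where $\rho$ is a retrocell on some
$(f;v,w;\vec g)$ and $\vec\gamma$ is a path of cells from $z$ to $z'$ with bottoms
$\vec g$. The equivalence relation is generated by
$(\rho,\vec\gamma)\sim(\rho',\vec\gamma\,')$, where $\rho'$ is a refinement of
$\rho$ and $\vec\gamma$ is obtained by composing the corresponding blocks of
$\vec\gamma\,'$. Composition is concatenation in both coordinates.
\end{definition}

Composition is well defined because concatenation commutes with refinement. If
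$\dA^{ret}$ is representable, the class of $(\rho,\vec\gamma)$ contains exactly
one pair of length one, consisting of the unary retrocell which refines to $\rho$
and the composite $\gamma$. A morphism is then just a retrocell and a cell with
the same bottom. In particular, if $\dA$ has companions, $\TC(\dA)$ is the category
of \cite[\S7]{Par24}.

\begin{theorem}\label{thm:main}
For every left closed double category $\dA$, the internal hom is a functor
\[
\bs\ \colon\TC(\dA)\to\bA_1,\qquad(v,z)\mapsto v\bs z,\qquad
(\rho,\vec\gamma)\mapsto\rho\bs\vec\gamma .
\]
It is Par\'e's functor if $\dA$ has companions. It also respects substitution:
under the canonical isomorphisms $(u\bu v)\bs z\cong v\bs(u\bs z)$,
\[
\bigl((\sigma_1,\dots,\sigma_n)\bu\rho\bigr)\bs(\vec\gamma_1,\dots,\vec\gamma_n)
=\rho\bs(\sigma_1\bs\vec\gamma_1,\dots,\sigma_n\bs\vec\gamma_n).
\]
\end{theorem}

\begin{proof}
The cell $\rho\bs\vec\gamma$ is characterized by \eqref{eq:rho} in the module
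$\bA_1$. If $(\rho',\vec\gamma\,')$ refines $(\rho,\vec\gamma)$, then
$\rho'([\vec\gamma\,',\zeta]e)=\rho([\vec\gamma,\zeta]e)$ by the definition of
$\kappa$. So $\rho'\bs\vec\gamma\,'=\rho\bs\vec\gamma$, and $\bs$ is well defined.
It preserves identities because $\zeta e=\zeta\,\ev\,(v\bu\bar e)$.

Let $(\rho,\vec\gamma)$ and $(\sigma,\vec\delta)$ be composable. The transpose of
$\ev$ is an identity, so the three factors of $\sigma*\rho$ act by
\[
[\vec\gamma,\vec\delta,\zeta]\,e
\ \mapsto\ \bigl[(\rho\bs\vec\gamma)\bar e,\ [\vec\delta,\zeta]\,\ev\bigr]
\ \mapsto\ \bigl[(\rho\bs\vec\gamma)\bar e,\ \sigma\bs\vec\delta,\ \zeta\,\ev\bigr]
\ \mapsto\ \bigl[(\sigma\bs\vec\delta)(\rho\bs\vec\gamma)\bar e,\ \zeta\,\ev\bigr].
\]
Hence $(\sigma*\rho)\bs(\vec\gamma,\vec\delta)=(\sigma\bs\vec\delta)(\rho\bs\vec\gamma)$,
and $\bs$ is a functor.

For substitution, let $e\colon u_0\bu v\bu x\to z_0$ have successive transposes
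$e'\colon v\bu x\to u_0\bs z_0$ and $e''\colon x\to v\bs(u_0\bs z_0)$. By the same
calculation, the row of the $\sigma_i$ sends
$[\vec\gamma_1,\dots,\vec\gamma_n,\zeta]\,e$ to
$[\sigma_1\bs\vec\gamma_1,\dots,\sigma_n\bs\vec\gamma_n,\zeta\,\ev]\,e'$, and
$\rho$ sends this to
\[
\bigl[\bigl(\rho\bs(\sigma_1\bs\vec\gamma_1,\dots,\sigma_n\bs\vec\gamma_n)\bigr)e'',
\ \zeta\,\ev\,(u_n\bu\ev)\bigr].
\]
This is \eqref{eq:rho} for the composite adjunctions.

Finally, let $\rho$ correspond to $\beta\colon w\bu f_*\to g_*\bu v$ as in Theorem
\ref{thm:agree}, so that it is the composite of $\chi_g\sh$, $\beta\sh$ and
$\psi_f\sh$. For $\gamma\colon z\to z'$ and $x=v\bs z$ we get
\[
\rho([\gamma,1]\,\ev)=[\psi_f\bu x,\ t],\qquad
t=(\chi_g\bu\gamma)(g_*\bu\ev)(\beta\bu x).
\]
So $\rho\bs\gamma=\bar t\,(\psi_f\bu x)$, which is the cell constructed in
\cite[\S7]{Par24}.
\end{proof}

Applied to $\dA^{co}$, all of this gives coretrocells in every double category,
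and the functoriality of right homs without the assumption of conjoints.

\begin{example}
Take commutative rings as objects and homomorphisms as horizontal arrows. The
vertical arrows $R\tod R$ are the $R$-modules, composed by tensor product, and
there are no others. A cell has the same top and bottom $f$, and is an
$f$-semilinear map. This double category is closed, with $M\bs P=\Hom_R(M,P)$. No
arrow other than an identity has a companion or a conjoint, as the binding cells
would have different tops and bottoms. But extension of scalars makes $\partial_1$
an opfibration, so the retrocells form a double category.

We compute them by Theorem \ref{thm:ops}. An operation of type $(f;M,N;g)$ produces
cells with top $g$ and bottom $f$, so $f=g\colon R\to S$. Let
$\iota\colon M\to S\otimes_RM$ be the universal semilinear map, and put
$\theta=\Phi(\iota)(1_M)\colon N\to S\otimes_RM$. For a semilinear
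$\gamma\colon P\to Q$ and a linear $\phi\colon M\to P$, let
$\widetilde{\gamma\phi}\colon S\otimes_RM\to Q$ be the linear extension of
$\gamma\phi$. Condition (N), with $\mu_0=\phi$ and $\mu_1=\widetilde{\gamma\phi}$,
gives
\[
\Phi(\gamma)(\phi)=\widetilde{\gamma\phi}\circ\theta .
\]
Conversely, for any $S$-linear $\theta$ this formula satisfies (N). It satisfies
(E) as well: if $\theta(n)=\sum s_i\otimes m_i$, both sides send $\phi\otimes u$
to the map $n\mapsto\sum s_i\gamma(\phi m_i)\otimes\delta u$. So the retrocells are
the linear maps $N\to S\otimes_RM$. These are the comorphisms of modules of Higgins
and Mackenzie \cite{HigMac93}.
\end{example}

\section{Two counterexamples}

One might hope that some other definition would produce a double category of
retrocells for every $\dA$, or at least for every closed one. We now rule this out.

\begin{theorem}\label{thm:nogo}
There is a finite closed double category $\dE$ with the following property. Let
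$\dR$ be any double category with the same objects, and the same categories of
horizontal and vertical arrows, as $\dE$. Suppose that $\dR$ has a cell on
$(f;v,w;g)$ whenever $f$ and $g$ have companions in $\dE$ and $\dE$ has a globular
cell $w\bu f_*\to g_*\bu v$. Then $\dR$ has a cell on a boundary $(f;v,w;g)$ such
that
\begin{itemize}
\item[(1)] $f$ and $g$ have companions in $\dE$, but $\dE$ has no globular cell
$w\bu f_*\to g_*\bu v$;
\item[(2)] $\dE$ has a cell on some $(a;z,z';g)$, but none on
$(a;v\bs z,w\bs z';f)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The arrows.} Let $G=\mathbb{Z}/3$, and let $S_i$ be the set $\mathbb{Z}/3$
with the generator of $G$ acting by $s\mapsto s+i$. There are seven objects, each
carrying a $G$-set:
\[
X\colon S_0,\qquad Y,Z\colon S_1,\qquad U,V\colon S_2,\qquad N\colon\{*\},\qquad
W\colon\{0,1\}\text{ with trivial action}.
\]
The vertical arrows are the $G$-invariant relations. We compose relations by
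juxtaposition and write $r^\circ$ for the converse of $r$. The horizontal category
is the partial order generated by
\[
X,Z<Y,\qquad X,Z<U,\qquad Y,U<V,\qquad Y<N,\qquad U<W .
\]
Write $PQ$ for the arrow from $P$ to $Q$, and put $d=UW$.

To each horizontal arrow $f$ we attach a relation $|f|$, not necessarily invariant.
If both ends of $f$ are among $X,Y,Z,U,V$, it is the identity function of
$\mathbb{Z}/3$. If the codomain of $f$ is $N$, it is the unique function. Further,
$|1_W|$ is the identity, $|XW|$ is the constant function $0$, $|ZW|$ is the constant
function $1$, and $|d|$ is the full relation $U\times W$. Each $|f|$ is everywhere
defined, all but $|d|$ are functions, and $|f'f|\subseteq|f'||f|$.

\emph{The cells.} There is at most one cell on $(f;v,w;g)$, and there is one if and
only if
\[
\text{(i)}\quad|g|\,v\,|f|^\circ\subseteq w\qquad\text{or}\qquad
\text{(ii)}\quad f=g=d,\quad v\subseteq\id_U,\quad\id_W\subseteq w .
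\]
To see that this is a double category we need only check that identities and
composites exist. The cell $\id_d$ has type (ii) and all other identity cells have
type (i). Type (i) is closed under horizontal composition because
$|f'f|\subseteq|f'||f|$, and under vertical composition because
$\id\subseteq|g|^\circ|g|$.

Composing a cell vertically with one of type (ii) keeps its top and bottom, shrinks
its left side and enlarges its right side, and so preserves its type. A cell to the
right of one of type (ii) is globular, and the composite has type (ii). Finally,
consider a cell on $(f;v',v;g)$ to the left of one of type (ii). Then
$f,g\in\{XU,ZU,1_U\}$, so $v'$ is contained in the diagonal of $\mathbb{Z}/3$. If
$f\neq g$, then $v'$ is an invariant subset of $S_i\times S_j$ with $i\neq j$. It is
therefore empty, and the composite has type (i). If $f=g=1_U$, the composite has
type (ii). If $f=g\neq1_U$, then $|df|$ is constant, so
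$|df|\,v'\,|df|^\circ\subseteq\id_W$ and the composite has type (i).

\emph{Homs and companions.} Let $v\bs z$ be the largest relation $r$ with
$vr\subseteq z$. It is invariant if $v$ and $z$ are. Cells with identity bottom
have type (i), and $vx|a|^\circ\subseteq z$ if and only if
$x|a|^\circ\subseteq v\bs z$. So $\dE$ is left closed. In the same way, cells with
identity top have type (i), and $|g|yx\subseteq z$ if and only if
$|g|y\subseteq z/x$, where $z/x$ is the largest $r$ with $rx\subseteq z$. So $\dE$
is right closed.

Call $f$ \emph{good} if $|f|$ is an equivariant function. The good arrows are the
identities and $ZY$, $UV$, $XN$, $YN$, $ZN$, $XW$, $ZW$. They form a subcategory,
and a good $f$ has the companion $|f|$. So $\dR$ has a cell on $(f;v,w;g)$ whenever
$f$ and $g$ are good and $w|f|\subseteq|g|v$. This is the only property of $\dR$
that we use.

\emph{A composite in $\dR$.} Let $\top\colon X\tod Z$ be the full relation,
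$n=|YN|$ and $m=|UV|$. Then $\dR$ has cells
\[
\begin{array}{lll}
\rho_1\text{ on }(1_Y;\id_Y,n;YN),&
\rho_2\text{ on }(XN;\top,n^\circ;ZY),&
\rho_3\text{ on }(1_Y;n^\circ n,\id_Y;1_Y),\\[2pt]
\rho_4\text{ on }(1_U;\id_U,m;UV),&
\rho_5\text{ on }(UV;\id_U,m^\circ;1_U).
\end{array}
\]
Indeed, the required inclusions are trivial for $\rho_1$ and $\rho_4$. For $\rho_2$
both sides are the full relation $X\tod Y$, and for $\rho_3$ and $\rho_5$ we have
$\id_Y\subseteq n^\circ n$ and $m^\circ m=\id_U$. Now form
\[
\begin{array}{ll}
\tau_1=\rho_2\bu(\rho_1\,\id_{XY})&\text{on }(XY;\top,n^\circ n;ZY),\\[2pt]
\tau_2=\id_{YV}\,\rho_3\,\tau_1&\text{on }(XV;\top,\id_V;ZV),\\[2pt]
\tau_3=(\rho_5\,\id_{ZU})\bu\tau_2\bu(\rho_4\,\id_{XU})
&\text{on }(XU;\top,\id_U;ZU),\\[2pt]
\tau_4=\id_d\,\tau_3&\text{on }(XW;\top,\id_W;ZW).
\end{array}
\]
The top and bottom of $\tau_4$ are good. But $|XW|=X\times\{0\}$ is not contained in
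$|ZW|\top=X\times\{1\}$, which proves (1).

For (2), let $z=\top$ and $z'=X\times\{1\}\colon X\tod W$. There is a cell on
$(1_X;z,z';ZW)$. We have $\top\bs z=X\times X$ and $\id_W\bs z'=z'$, and a cell on
$(1_X;X\times X,z';XW)$ would again give $X\times\{0\}\subseteq X\times\{1\}$.
\end{proof}

By Theorems \ref{thm:double} and \ref{thm:agree}, $\dE^{ret}$ is not representable.
Theorem \ref{thm:main} nevertheless applies to $\dE$. Part (2) shows that the paths
in the definition of $\TC$ are needed for this.

\begin{corollary}
Let $\dA\mapsto\dA^r$ be an endofunctor of the category of strict double categories
which does not change objects, horizontal and vertical categories, or the effect
of double functors on them. Suppose that $\dA^r=\dA^{ret}$ whenever $\dA$ has
companions. Then no double functor $\dE^{rr}\to\dE$ is the identity on objects and
arrows.
\end{corollary}

\begin{proof}
Let $\dB\subseteq\dE$ be obtained by keeping only the good horizontal arrows, and
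all cells with good top and bottom. The inclusion induces $\dB^{ret}\to\dE^r$, so
$\dR=\dE^r$ has the cell $\tau_4$. A good $f$ has the companion $|f|$ in
$\dB^{ret}$ \cite[\S2]{Par24}, hence in $\dR$. So $\tau_4$ yields a globular cell
$|ZW|\top\to|XW|$ in $\dR$. The globular cells of $\dR$ form a double category
$\dD$ with only identity horizontal arrows, and $\dD^r=\dD^{ret}$ has the same
cells reversed. The double functor $\dD^r\to\dE^{rr}$ now gives a globular cell
$|XW|\to|ZW|\top$ in $\dE^{rr}$. There is none in $\dE$.
\end{proof}

It remains to consider the corollary of \cite[\S3]{Par24}, which Corollary
\ref{cor:four} extended to Conduch\'e double categories.

\begin{proposition}\label{prop:four}
The conclusion of Corollary \ref{cor:four} fails in a finite double category all of
whose arrows are invertible.
\end{proposition}

\begin{proof}
Take four objects $A,B,C,D$. The horizontal category consists of two isomorphisms
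$f\colon A\to B$ and $g\colon C\to D$, their inverses and the identities. The
vertical category is formed in the same way from $v\colon A\tod C$ and
$w\colon B\tod D$. The cells are the $1_u$, the $\id_h$, and one more cell $\alpha$
on $(f;v,w;g)$. The only cells which can be placed next to $\alpha$ are $1_v$ on
the left, $1_w$ on the right, $\id_f$ above and $\id_g$ below. So the cells are
closed under composition, and as they are determined by their boundaries we have a
double category. Each arrow is adjoint to its inverse on both sides. There is a
cell on $(f;v,w;g)$ and none on $(g^{-1};w^{-1},v^{-1};f^{-1})$.
\end{proof}

Thus no notion of retrocell can satisfy both parts of Theorem \ref{thm:mates} in
every double category. The double category of Proposition \ref{prop:four} is not
Conduch\'e, although its retrocells form a double category by Corollary
\ref{cor:adj}. So the Conduch\'e condition, which is exactly what is needed for
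formal companions to compose, is sufficient but not necessary for $\dA^{ret}$ to be
representable. We do not know an elementary condition on the cells of $\dA$ which
is both.

\end{document}
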